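\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\wt}{\widetilde}
\newcommand{\cu}{\mathrm{C}}
\newcommand{\cfr}{\textsc{cfr}}
\newcommand{\U}[1]{\|#1\|_{U^{k+1}}}

\begin{document}

\title[Uniformity norms on all compact nilspaces]{Regularity and inverse theorems for uniformity norms on all compact nilspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candela and Szegedy proved regularity and inverse theorems for the $U^{k+1}$-seminorm on inverse limits of nilmanifolds, and left open the case of general compact nilspaces. We prove such theorems on every compact nilspace. The structured function is a nilspace polynomial of bounded complexity which has degree $k$ when lifted to a finite cover. If $k\le 2$, or more generally if the first $k-2$ structure groups are connected, it has degree $k$ on the space itself. For every $k\ge 3$ we show that this stronger conclusion is false in general, even if $k$ is replaced by any other fixed degree. For $k\ge 6$ we show that the number of sheets of the cover cannot be bounded either. We also prove that every compact nilspace of finite rank is finitely covered by the product of a connected nilmanifold and a finite filtered abelian group.
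\end{abstract}
\maketitle

\section{Introduction}

Inverse theorems for the Gowers norms \cite{Gow} identify the functions responsible for a large $U^{k+1}$-norm. On cyclic groups these are the nilsequences, by the theorem of Green, Tao and Ziegler \cite{GTZ}, and on vector spaces over finite fields they are the polynomial phases \cite{BTZ,TZ}. The norms can be defined on any compact nilspace, in the sense of Antol\'in Camarena and Szegedy \cite{ACS}. In this setting, Candela and Szegedy \cite{CS} proved a regularity theorem and an inverse theorem for functions on inverse limits of (possibly disconnected) filtered nilmanifolds. This class contains all compact abelian groups.

Later work has refined the conclusion of these theorems. Candela, Gonz\'alez-S\'anchez and Szegedy showed that every finite-rank nilspace is a factor of a nilmanifold, and deduced an inverse theorem with projected nilsequences \cite{CGSvia}. They then showed that every such nilspace embeds in a connected nilmanifold \cite{CGSJT}. This proves the conjecture of Jamneshan and Tao \cite{JT}, for all the domains covered by \cite{CS}. The hypothesis on the domain has stayed the same throughout. It is a real restriction, since not every nilspace is a coset space \cite[Example 6]{HK}, and the question of removing it goes back to \cite[Remark 3.11]{CS}. The purpose of this paper is to settle that question.

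We first fix some terms. Compact nilspaces are second-countable and of finite step, and morphisms are continuous. A compact nilspace has \emph{finite rank} (is \cfr) if its structure groups $Z_1,Z_2,\dots$ are Lie groups, and it is \emph{toral} if they are tori. A \emph{\cfr\ coset nilspace} is a filtered nilmanifold, not necessarily connected, with its Host--Kra cubes. For a bounded Borel function $f$ on a compact nilspace $X$ we put
\[
\|f\|_{U^d}^{2^d}=\int_{\cu^d(X)}\prod_{v\in\{0,1\}^d}\mc C^{|v|}f(c(v))\,\mathrm d\mu(c),
\]
where $\mu$ is the Haar measure on the cube set and $\mc C$ is complex conjugation. We fix an enumeration of the \cfr\ nilspaces up to isomorphism, and call the position of $Y$ in it the \emph{complexity} of $Y$. We give each $Y$ a metric that is Riemannian on every component, for the smooth structure in which the translation group acts smoothly. The next definition is from \cite{CS}.

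\begin{defn}[Nilspace polynomials, balance]
A \emph{nilspace polynomial of degree $k$ and complexity $\le m$} on $X$ is a function $F\circ\phi$, where $\phi:X\to Y$ is a morphism into a $k$-step \cfr\ nilspace of complexity $\le m$, and $F:Y\to\mb C$ is $1$-bounded and $m$-Lipschitz. The morphism $\phi$ is \emph{$b$-balanced} if, for all $n\le 1/b$, it takes the Haar measure on $\cu^n(X)$ to within $b$ of the Haar measure on $\cu^n(Y)$, in a fixed metric for the weak topology.
\end{defn}

On a general compact nilspace the degree has to be measured on a cover.

\begin{defn}[Virtual degree]\label{def:virtual}
A \emph{nilspace polynomial of virtual degree $k$ and complexity $\le m$} on $X$ is a function $F\circ\phi$ for which there is a commutative diagram of morphisms
\[
\begin{array}{ccc}
\wt X&\xrightarrow{\ \wt\phi\ }&W\\
{\scriptstyle\psi}\big\downarrow&&\big\downarrow{\scriptstyle q}\\
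X&\xrightarrow{\ \phi\ }&Y
\end{array}
\]
with the following properties: $\psi$ is a fibration of compact nilspaces with finite fibers; $W$ and $Y$ are \cfr\ nilspaces of complexity $\le m$; $W$ is $k$-step; $q$ and $F:Y\to\mb C$ are $m$-Lipschitz; and $|F|\le1$. The polynomial is \emph{$b$-balanced} if $\wt\phi$ is.
\end{defn}

Such a function is thus a nilspace polynomial of bounded complexity on $X$ itself, possibly of degree larger than $k$, and its lift to $\wt X$ is exactly a nilspace polynomial of degree $k$. Our main result is the following.

\begin{theorem}[Regularity]\label{thm:reg}
Let $k\in\mb N$, $\epsilon>0$ and $\mc D:\mb R_{>0}\times\mb N\to\mb R_{>0}$. There is $N$ such that, for every compact nilspace $X$ and every $1$-bounded Borel function $f$ on $X$, there are $m\le N$ and a decomposition $f=f_s+f_e+f_r$ in which
\begin{enumerate}
\item[(i)] $f_s$ is a $\mc D(\epsilon,m)$-balanced nilspace polynomial of virtual degree $k$ and complexity $\le m$;
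\item[(ii)] $\|f_e\|_{L^1}\le\epsilon$;
\item[(iii)] $|f_r|\le2$, and $\U{f_r}$, $|\langle f_r,f_s\rangle|$, $|\langle f_r,f_e\rangle|$ are at most $\mc D(\epsilon,m)$.
\end{enumerate}
\end{theorem}

The regularity theorem \cite[Theorem 1.5]{CS} gives these conclusions, with ``degree'' in place of ``virtual degree'', when $X$ is an inverse limit of \cfr\ coset nilspaces. We use that result in our proof. Theorem \ref{thm:reg} yields an inverse theorem, which has a converse.

\begin{theorem}[Inverse theorem]\label{thm:inv}
For all $k\in\mb N$ and $\delta,\eta\in(0,1]$ there is $m$ with the following property. If $X$ is a compact nilspace and $f$ is a $1$-bounded Borel function with $\U f\ge\delta$, then some nilspace polynomial $F\circ\phi$ of virtual degree $k$ and complexity $\le m$ satisfies
\[
|\langle f,F\circ\phi\rangle|\ge(1-\eta)\,\delta^{2^{k+1}/(k+2)}.
\]
Conversely, for all $k,m,\eta$ there is $C$ such that $|\langle f,F\circ\phi\rangle|\le C\U f+\eta$ for every $X$, every $1$-bounded Borel $f$, and every $F\circ\phi$ of virtual degree $k$ and complexity $\le m$.
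\end{theorem}

The lower bound in \cite[Theorem 1.6]{CS} is $\delta^{2^{k+1}}/2$. The exponent above is optimal, since the indicator $f$ of a subgroup of a finite abelian group has $\|f\|_{L^1}=\U f^{2^{k+1}/(k+2)}$. The next two theorems show when the virtual degree is needed.

\begin{theorem}\label{thm:conn}
If the structure groups $Z_1(X),\dots,Z_{k-2}(X)$ are connected, then in Theorems \ref{thm:reg} and \ref{thm:inv} the nilspace $Y$ can be taken to be $k$-step. For $k\le2$ this applies to all compact nilspaces.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $n\in\mb N$.
\begin{enumerate}
\item[(i)] Let $k\ge3$, let $1\le j\le k-2$, and let $p$ be prime. There are a $k$-step \cfr\ nilspace $X$, whose only disconnected structure group is $Z_j(X)$, and a continuous $1$-bounded $f$ on $X$ with $\U f\ge1/p$, such that $\langle f,F\circ\phi\rangle=0$ for every morphism $\phi$ into a \cfr\ nilspace $Y$ of step $\le p-2$ and dimension $\le n$, and every continuous $F$.
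\item[(ii)] Let $k\ge6$. There are a $k$-step \cfr\ nilspace $X$ and a continuous $1$-bounded $f$ on $X$ with $\U f\ge1/2$, such that $\langle f\circ\psi,F\circ\phi\rangle=0$ for every fibration $\psi:X'\to X$ with fibers of size $\le n$, every morphism $\phi$ from $X'$ into a $k$-step \cfr\ nilspace $Y$ of dimension $\le n$, and every continuous $F$.
\end{enumerate}
\end{theorem}

A bound on the complexity of $Y$ bounds its dimension. Hence the inverse theorem with polynomials of degree $k$ holds on all compact nilspaces if and only if $k\le2$, and none of the connectedness assumptions in Theorem \ref{thm:conn} can be dropped. Moreover, in Theorem \ref{thm:inv} the step of $Y$ must be allowed to grow at least linearly in $1/\delta$ when $k\ge3$, and the number of sheets of $\psi$ cannot be bounded in terms of $k,\delta,\eta$ when $k\ge6$.

\begin{remark}
Combining \cite{CGSvia} with \cite{CS} shows directly that $f$ correlates with the \emph{fiber average} of a nilspace polynomial on a cover of $X$. Such projected functions go back to \cite{Sz}. The point of Theorem \ref{thm:reg} is that the structured part factors through a morphism of bounded complexity defined on $X$. Raising the degree to overcome torsion is a familiar device in the theory for groups of bounded exponent; see \cite{JST}.
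\end{remark}

\begin{remark}
By \cite[Theorem 1.1]{CGSJT}, every \cfr\ nilspace has an injective morphism into a toral nilspace of the same step. Composing with this morphism in our proofs, before $F$ is chosen, we can take $Y$ to be a connected filtered nilmanifold in Theorems \ref{thm:reg}, \ref{thm:inv} and \ref{thm:conn}. Nothing else in the paper uses that result.
\end{remark}

Our bounds are ineffective, like those of \cite{CS,CGSJT}. We also do not know whether the number of sheets can be bounded for $3\le k\le5$.

The paper is organized as follows. Section \ref{sec:back} gives background and an outline. Section \ref{sec:cover} shows that \cfr\ nilspaces are finite covers of toral ones. Section \ref{sec:quot} constructs the nilspace $Y$, and Section \ref{sec:avg} treats fiber averages. Theorems \ref{thm:reg} and \ref{thm:inv} are proved in Section \ref{sec:main}, and Theorems \ref{thm:conn} and \ref{thm:counter} in Section \ref{sec:deg}. Auxiliary lemmas are collected in Appendix \ref{app}.

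\section{Background, and an outline of the main proof}\label{sec:back}

We write $\pi_j:X\to X_j$ for the $j$-step factor, $\Theta_j(X)$ for the group of translations of height $j$, and $\Theta(X)=\Theta_1(X)$. The degree-$j$ nilspace on an abelian group $Z$ is $\mc D_j(Z)$, and a morphism into it is a \emph{polynomial} of degree $\le j$. We write $\cu^n_x(X)$ for the set of cubes with $c(0)=x$, and $\sigma_n$ for the alternating sum over $\{0,1\}^n$. For maps into a metric space, $d_1(\phi,\phi')=\int d(\phi,\phi')\,\mathrm d\mu$. We use the following known facts.

\smallskip
\textbf{(N1)} A morphism $\phi:X\to Y$ induces homomorphisms $Z_j(\phi):Z_j(X)\to Z_j(Y)$. It is a \emph{fibration} (completions of corners lift) if and only if these are all onto. The fibers are then nilspaces with structure groups $\ker Z_j(\phi)$. The pullback of a fibration along a morphism is a nilspace, and the structure groups of a fiber product of fibrations are the fiber products of the structure groups. See \cite[\S3.3]{C1} and \cite[Appendix A]{CGSp}. Every compact nilspace is an inverse limit of \cfr\ nilspaces under fibrations \cite[Theorem 2.7.3]{C2}.

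\textbf{(N2)} Fibrations map cube sets onto cube sets, preserve their Haar measures, and disintegrate Haar measure into the Haar measures of the fibers. We write $\phi_*h$ for the fiber average of $h$. For a random cube in $\cu^n_x(X)$, each $c(v)$ with $v\ne0$ is Haar distributed. For a random cube in $\cu^n(X)$, the $c(v)$ with $|v|\le1$ are independent. See \cite[\S2.2]{C2}. In particular
\begin{equation}\label{eq:L1}
\U h^{2^{k+1}}\le\|h\|_{L^1}^{k+2}\qquad\text{if }|h|\le1.
\end{equation}
We have $\U h=\U{(\pi_k)_*h}$, and the Gowers--Cauchy--Schwarz inequality holds \cite[\S3]{CScc}.

\textbf{(N3)} For a $k$-step \cfr\ nilspace $W$, the groups $\Theta_j(W)$ are Lie groups, and the maps of identity components $\Theta_j(W)^0\to\Theta_j(W_{k-1})^0$ are onto. The central subgroup $\Theta_k(W)=Z_k(W)$ is open in the kernel of $\Theta(W)\to\Theta(W_{k-1})$. The orbits of $\Theta(W)^0$ are the components of $W$. See \cite[\S2.9]{C2}.

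\textbf{(N4)} Every finite $k$-step nilspace is the image under a fibration of a product $\prod_{j\le k}\mc D_j(B_j)$, with each $B_j$ a finite abelian group \cite[Theorem 7]{Sz}; see also \cite[\S3]{CGSvia}.

\textbf{(N5)} For every $k$-step \cfr\ nilspace $W$ and $\epsilon>0$ there is $\eta>0$ as follows. Let $X$ be a compact nilspace, and let $a:X\to W$ be a Borel map that sends all but a measure $\eta$ of the $(k+1)$-cubes to within $\eta$ of a cube. Then $d_1(a,\lambda)\le\epsilon$ for some morphism $\lambda$ \cite[Theorem 4.2]{CS}.
\smallskip

Let $G(W)$ be the universal cover of $\Theta(W)^0$, filtered by the connected subgroups $G_j$ corresponding to the $\Theta_j(W)$. By (N3), we have $G(W)/G_k=G(W_{k-1})$ as filtered groups, the group $G_k$ is the Lie algebra of $Z_k(W)$, and $\dim G(W)=\dim W$. Stabilizers are discrete (Lemma \ref{lem:rigid}), so orbit maps are local homeomorphisms.

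A \emph{lattice} in a simply connected filtered nilpotent Lie group will mean a discrete subgroup meeting every $G_j$ cocompactly. We use the standard theory of rational structures \cite[Ch.\ 5]{CG}. In particular, a lattice and finitely many rational elements generate a lattice, and the image of a lattice modulo a rational connected normal subgroup is a lattice.

Here is the plan for Theorem \ref{thm:reg}. We lift $f$ to a coset nilspace $\wt X$ covering $X$, where \cite{CS} applies. Passing to an ultraproduct, we show that the fiber average of a degree-$k$ nilspace polynomial on $\wt X$ is again one. So the structured part can be taken to be $g\circ\wt\phi$, with $\wt\phi:\wt X\to W$, and to be constant on the fibers of $\psi$. The map $\wt\phi$ itself need not be constant on these fibers. We record this failure by a pair of morphisms $J\rightrightarrows W$. The quotient of $W$ by this pair need not be a nilspace, but it can be mapped into a nilspace $Y$ of higher step without losing $g$. The resulting morphism $\wt X\to Y$ descends to $X$.

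\section{Finite-rank nilspaces as finite covers of toral nilspaces}\label{sec:cover}

\begin{proposition}\label{prop:toral}
Let $W$ be a \cfr\ nilspace, $w_0\in W$ and $G=G(W)$. There are a lattice $\Gamma\le G$ and a $G$-equivariant morphism $\nu:W\to G/\Gamma$ with $\nu(w_0)=\Gamma$.
\end{proposition}

We first note some properties of any such $\nu$. Two $n$-cubes of $G/\Gamma$ that agree off one vertex differ there by an element of $G_n$, so equivariance makes $\nu$ a fibration. It is also a local homeomorphism, so $S=\nu^{-1}(\Gamma)$ is a finite nilspace, on which $\Gamma$ acts. Furthermore:
\begin{equation}\label{eq:GS}
\cu^n(W)=\cu^n(G_\bullet)\cdot\cu^n(S),\qquad hs=h's'\ \Rightarrow\ h^{-1}h'\in\Gamma\quad(h,h'\in G,\ s,s'\in S).
\end{equation}
For the first statement, lift the image under $\nu$ of a given cube to $G$ and apply the inverse of this lift. All of this remains true if $\Gamma$ is replaced by a larger lattice.

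\begin{proof}
We use induction on the step $k$, the case $k=0$ being trivial. Let $Z=Z_k(W)$, and let $\nu',\Gamma',S'$ be the data for $W_{k-1}$ and $\pi_{k-1}(w_0)$. Let $L\le G$ be the preimage of $\Gamma'$ and put $\hat S=\pi_{k-1}^{-1}(S')$. Then $\hat S$ is a degree-$k$ extension of $S'$ by $Z$, and $L$ acts on it by automorphisms that commute with $Z$.

We claim that there are $m\ge1$ and a morphism $u:\hat S\to\mc D_k(Z)$ with
\begin{equation}\label{eq:u}
u(y+z)=u(y)+mz\qquad(y\in\hat S,\ z\in Z).
\end{equation}
As $S'$ is finite, there is a continuous $Z$-equivariant map $s:\hat S\to Z$. For $c\in\cu^{k+1}(S')$ with a lift $\hat c$ to $\hat S$, the value $\rho(c)=\sigma_{k+1}(s\circ\hat c)$ does not depend on the lift, and $\rho$ is a cocycle. Let $\mc T(c)$ be the set of tricubes with outer cube $c$. For $t\in\mc T(c)$ we have $\rho(c)=\sum_v(-1)^{|v|}\rho(t\circ\Psi_v)$, where $t\mapsto t\circ\Psi_v$ is a measure-preserving map from $\mc T(c)$ to $\cu^{k+1}_{c(v)}(S')$; see \cite[Lemma 3.3.31]{C1} and \cite[Corollary 2.2.22]{C2}. Let $m$ be a common multiple of the numbers $|\mc T(c)|$. Summing over $t$ gives
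\[
m\rho(c)=\sigma_{k+1}(\beta\circ c),\qquad\text{where}\quad\beta(x)=\frac m{|\cu^{k+1}_x(S')|}\sum_{c'\in\cu^{k+1}_x(S')}\rho(c').
\]
So $u=ms-\beta\circ\pi_{k-1}$ proves the claim.

For $\ell\in L$, the function $u\circ\ell-u$ is $Z$-invariant, so it is a polynomial on $S'$ of degree $\le k$. By Lemma \ref{lem:const}(i), after multiplying $u$ and $m$ by a suitable integer, all these functions are constant. After a further multiplication and the subtraction of a constant, $u$ takes values in $Z^0$ and $u(w_0)=0$. Thus $u(\ell y)=u(y)+\chi(\ell)$ for a continuous homomorphism $\chi:L\to Z^0$. By \eqref{eq:u}, the restriction of $\chi$ to $G_k$ is $\xi\mapsto m\exp\xi$, which is onto and has a lattice as its kernel. Hence $\Gamma=\ker\chi$ satisfies $L\cap G_j=(\Gamma\cap G_j)G_k$ for $j\le k$, and $\Gamma$ is a lattice in $G$.

Put $S=u^{-1}(0)$. Then $\hat S=G_kS$, so $W=GS$. If $hs=h's'$ with $s,s'\in S$, then applying $\nu'\circ\pi_{k-1}$ gives $h^{-1}h'\in L$, and applying $u$ gives $h^{-1}h'\in\Gamma$. So $\nu(hs)=h\Gamma$ defines a continuous equivariant map.

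It remains to see that $\nu$ preserves cubes. Let $c\in\cu^n(W)$. By \eqref{eq:GS} for $W_{k-1}$, there is $\wt c\in\cu^n(G_\bullet)$ such that $\wt c^{\,-1}c$ is a cube in $\hat S$. Lift the cube $u\circ(\wt c^{\,-1}c)$ of $\mc D_k(Z^0)$ through $\chi$ to a cube $\xi$ of $\mc D_k(G_k)$. Then $(\wt c\,\xi)^{-1}c$ takes values in $S$, so $\nu\circ c=\wt c\,\xi\,\Gamma$ is a cube.
\end{proof}

We deduce a stronger form of the main result of \cite{CGSvia}. The existence of a cover of this form was left open in \cite[\S3]{CGSvia}.

\begin{corollary}\label{cor:cover}
Every $k$-step \cfr\ nilspace $W$ is the image, under a fibration with finite fibers, of a product $G/\Gamma_0\times\prod_{j\le k}\mc D_j(B_j)$, where $G/\Gamma_0$ is $k$-step and toral and the $B_j$ are finite. This product is a \cfr\ coset nilspace.
\end{corollary}

\begin{proof}
Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on $S$. The map $G/\Gamma_0\times S\to W$, $(h\Gamma_0,s)\mapsto hs$, is a morphism with finite fibers. Take an $n$-corner in its domain and a completion $c$ of the image corner. Complete the first coordinate and lift it to $\wt c\in\cu^n(G_\bullet)$. The cube $\wt c^{\,-1}c$ lies in $S$ off the last vertex. Applying $\nu$, we see that its last vertex lies in $G_nS$. Changing $\wt c$ at that vertex by an element of $G_n$, we obtain the required lift of $c$. So the map is a fibration. Now apply (N4) to $S$.
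\end{proof}

\begin{lemma}\label{lem:rational}
Let $G/\Gamma$ be as above, and let $u:E\to G/\Gamma$ be a morphism from a finite nilspace, taking the value $\Gamma$ at some point. Then $u$ becomes constant in $G/\Gamma'$ for some lattice $\Gamma'\supset\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\pi_{j-1}\circ u$ is constant. Then $\pi_j\circ u$ is a polynomial with values in the torus $G_j/(\Gamma\cap G_j)G_{j+1}$, and it vanishes somewhere. By Lemma \ref{lem:const}(i) its values are torsion, so they are represented by finitely many rational elements of $G_j$. Adjoining these to $\Gamma$ makes $\pi_j\circ u$ constant. Repeat this for $j=1,2,\dots$.
\end{proof}

\section{Quotients by reflexive pairs of morphisms}\label{sec:quot}

Call a pair of morphisms $\lambda_1,\lambda_2:J\to W$ \emph{reflexive} if for every $w\in W$ there is $y\in J$ with $\lambda_1(y)=\lambda_2(y)=w$. In this section we prove the following.

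\begin{proposition}\label{prop:quot}
Let $\lambda_1,\lambda_2:J\to W$ be a reflexive pair of morphisms of \cfr\ nilspaces. There are a \cfr\ nilspace $Y$ and a morphism $q:W\to Y$ such that $q\lambda_1=q\lambda_2$, and such that every continuous $g:W\to\mb C$ with $g\lambda_1=g\lambda_2$ is constant on the fibers of $q$.
\end{proposition}

We begin with finite nilspaces. The argument is a variant of the primary decomposition in \cite{JST,CGStor}.

\begin{lemma}\label{lem:finite}
Let $a_1,a_2:E\to S$ be a reflexive pair of morphisms of finite nilspaces, and let $\approx$ be the equivalence relation generated by the pairs $(a_1(y),a_2(y))$. If $s\not\approx s'$, then for some prime $p$ there is a polynomial $P:S\to\mb F_p$, constant on $\approx$-classes, with $P(s)\ne P(s')$.
\end{lemma}

\begin{proof}
Take a fibration $b:B\to S$ as in (N4). The set of triples $(x,y,x')\in B\times E\times B$ with $b(x)=a_1(y)$ and $b(x')=a_2(y)$ is a finite nilspace by (N1). Cover it by some $B'$ as in (N4), and let $\mc R$ be the image of the resulting morphism $B'\to B\times B$. By reflexivity $\mc R$ contains all pairs with $b(x)=b(x')$. So the equivalence relation generated by $\mc R$ is the preimage of $\approx$.

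Split $B=\prod_pB_{(p)}$ and $B'=\prod_pB'_{(p)}$ into their $p$-primary parts. By Lemma \ref{lem:const}(i), a morphism $B'\to B_{(p)}$ depends only on the coordinate in $B'_{(p)}$. Hence $\mc R=\prod_p\mc R_p$, where each $\mc R_p$ is a reflexive relation on $B_{(p)}$. The equivalence relation generated by $\mc R$ is therefore the product of those generated by the $\mc R_p$. So for some $p$ there is a function $P:B_{(p)}\to\mb F_p$ which, viewed on $B$, is constant on the preimages of the $\approx$-classes and separates those of $s$ and $s'$.

It remains to show that $P$ is a polynomial on $B_{(p)}$, for then it descends to a polynomial on $S$. Let $k$ be the step of $B$. A cube in $B_{(p)}$ has the form $c(v)=\sum_{|I|\le k}v^Ib_I$, where $v^I=\prod_{l\in I}v_l$. In the group algebra $\mb F_p[B_{(p)}]$ we have
\[
[c(v)]=\prod_I\big(1+v^I([b_I]-1)\big).
\]
The augmentation ideal is nilpotent, say of index $r$, so this is a polynomial in $v$ of degree less than $kr$. Since $P$ extends linearly to the group algebra, $\sigma_{kr}(P\circ c)=0$ for every $kr$-cube $c$.
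\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quot}]
Let $k$ be the step of $W$ and $G=G(W)$. Let $\alpha_1,\alpha_2:G(J)\to G$ be the homomorphisms given by Lemma \ref{lem:equiv}. They are onto, because $\lambda_1,\lambda_2$ are. Choose $y_0$ with $\lambda_1(y_0)=\lambda_2(y_0)=:w_0$. Apply Proposition \ref{prop:toral} to $(J,y_0)$ and $(W,w_0)$, obtaining $\Gamma_J,S_J$ and $\Gamma,S$. By Lemma \ref{lem:rational} we can enlarge $\Gamma$ so that $\lambda_l(S_J)\subset S$ for $l=1,2$. Then $\alpha_l(\Gamma_J)\subset\Gamma$ by \eqref{eq:GS}, so $\alpha_1$ and $\alpha_2$ are rational. Fix a continuous $g$ with $g\lambda_1=g\lambda_2$; the construction will not depend on it.

\emph{The connected part.} The ideal generated by the image of $\mathrm d\alpha_1-\mathrm d\alpha_2$ is rational. Let $H\lhd G$ be the corresponding connected subgroup. Then $\bar\Gamma=\Gamma H/H$ is a lattice in $\bar G=G/H$, with the quotient filtration, and $\alpha_1\equiv\alpha_2$ modulo $H$. We claim that $g$ is $H$-invariant.

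By reflexivity and equivariance, $g\circ\alpha_1(t)=g\circ\alpha_2(t)$ for all $t\in G(J)$. For $h=\alpha_1(t')$ it follows that
\[
g\circ h\alpha_1(t)=g\circ\alpha_2(t')\alpha_2(t)=g\circ h\alpha_2(t).
\]
As $\alpha_1$ is onto, $\alpha_1\equiv\alpha_2$ modulo the closed normal subgroup $\{h'\in G:g\circ hh'=g\circ h\text{ for all }h\in G\}$. This subgroup therefore contains $H$, which proves the claim.

\emph{The finite part.} Let $\approx$ be the equivalence relation on $S$ generated by the pairs
\begin{equation}\label{eq:pairs}
\big(\gamma\lambda_1(y),\ \gamma'\gamma\lambda_2(y)\big),\qquad y\in S_J,\ \gamma\in\Gamma,\ \gamma'\in\Gamma\cap H.
\end{equation}
It is $\Gamma$-invariant. The images of $\Gamma$ and $\Gamma\cap H$ in the permutation group of $S$ are finite filtered groups acting by translations. So \eqref{eq:pairs} is given by a pair of morphisms from a finite nilspace to $S$.

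This pair is reflexive. Indeed, given $s\in S$, choose $t\in G(J)$ and $y\in S_J$ with $\lambda_1(ty)=\lambda_2(ty)=s$. Then $\alpha_l(t)\in\Gamma$ by \eqref{eq:GS}, and we can take $\gamma=\alpha_1(t)$ and $\gamma'=\alpha_2(t)\alpha_1(t)^{-1}$. It also follows, by varying $\gamma'$, that $\Gamma\cap H$ preserves each $\approx$-class. Moreover,
\begin{equation}\label{eq:ginv}
s\approx s'\ \Longrightarrow\ g(hs)=g(hs')\quad\text{for all }h\in G.
\end{equation}
To check this on a pair \eqref{eq:pairs}, write $h\gamma=\alpha_1(t)$. Then $g(h\gamma\lambda_1(y))=g(\lambda_1(ty))=g(\alpha_2(t)\lambda_2(y))$, and $\alpha_2(t)\equiv h\gamma'\gamma$ modulo $H$.

\emph{The nilspace $Y$.} Let $\mc O_p$ be the space of polynomials $S\to\mb F_p$ that are constant on $\approx$-classes. By Lemma \ref{lem:finite}, finitely many of these spaces together separate the classes. Let $V$ be the product of their duals, and let $\mathrm{ev}:S\to V$ be the evaluation map. The group $\bar\Gamma$ acts linearly on $V$, the map $\mathrm{ev}$ is equivariant, and its fibers are the $\approx$-classes.

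Let $V^{(d)}$ be the annihilator of the polynomials of degree less than $d$, with $V^{(0)}=V$. It vanishes for large $d$. For $\gamma\in\Gamma$ and a cube $c$ in $S$, the arrow $\langle c,\gamma c\rangle_1$ is a cube, so $P\mapsto P\circ\gamma-P$ lowers degrees. Hence $(\gamma-1)V^{(d)}\subset V^{(d+1)}$. Filter $V$ by $V_{[0]}=V$ and $V_{[j]}=V^{(\lceil j/k\rceil-1)}$ for $j\ge1$. (We may assume $k\ge1$.)

The alternating sum of $\mathrm{ev}$ over a $j$-cube of $S$ lies in $V^{(j)}\subset V_{[j]}$, so $\mathrm{ev}$ is a morphism. We also have $(\gamma-1)V_{[j]}\subset V_{[j+k]}$. The cube group of $V$ is generated by the maps $v^{A}$, equal to $v\in V_{[\operatorname{codim}A]}$ on a face $A$ and to $0$ elsewhere. Applying $\gamma$ on a face $A'$ of codimension at most $k$ turns $v^A$ into the cube $v^A+((\gamma-1)v)^{A\cap A'}$. Thus all of $\bar\Gamma$ acts by translations of height $k$, and Lemma \ref{lem:bundle} gives a \cfr\ nilspace $Y=\bar G\times_{\bar\Gamma}V$.

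Define $q(hs)=[hH,\mathrm{ev}(s)]$. By \eqref{eq:GS} this is a well-defined morphism. We have $q\lambda_1=q\lambda_2$, because $J=G(J)S_J$, because $\alpha_1\equiv\alpha_2$ modulo $H$, and because $\lambda_1(y)\approx\lambda_2(y)$ for $y\in S_J$. Finally, suppose that $q(hs)=q(h's')$. Then $h'\in h\gamma H$ and $s\approx\gamma s'$ for some $\gamma\in\Gamma$. By $H$-invariance and \eqref{eq:ginv}, $g(h's')=g(h\gamma s')=g(hs)$.
\end{proof}

\section{Fiber averages of nilspace polynomials on ultraproducts}\label{sec:avg}

Fix $k$ and a non-principal ultrafilter $\omega$ on $\mb N$. Let $\mf X=\prod_{i\to\omega}X^{(i)}$ be an ultraproduct of $k$-step \cfr\ nilspaces. We put Loeb measures on $\mf X$ and on the ultraproducts of the cube sets. Every bounded measurable function is almost everywhere an ultralimit of uniformly bounded Borel functions, and integrals and uniformity seminorms commute with such ultralimits; see \cite[\S2]{CS} and \cite{Ross}.

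In this section a \emph{morphism} $\phi:\mf X\to W$ is the ultralimit of morphisms $\phi^{(i)}:X^{(i)}\to W$ into a fixed $k$-step \cfr\ nilspace. Two sequences define the same map exactly when their uniform distance tends to $0$ along $\omega$. We call $\phi$ \emph{balanced} if it takes the Loeb measure on $n$-cubes to the Haar measure on $\cu^n(W)$, for every $n$. Equivalently, $\phi^{(i)}$ is $b_i$-balanced for some $b_i\to_\omega0$. A balanced morphism is surjective.

The functions $F\circ\phi$, with $\phi$ a morphism and $F$ continuous, form an algebra $\mc N(\mf X)$. It is closed under composition with continuous functions, and it is dense in $L^2(\mc Z)$, where $\mc Z$ is the $\sigma$-algebra that it generates. Our aim is the following result.

\begin{proposition}\label{prop:avg}
Let $r:\mf R\to\mf X$ be an ultraproduct of fibrations between $k$-step \cfr\ coset nilspaces, and let $r_*$ be the ultralimit of the fiber averages. Then $r_*\mc N(\mf R)\subset\mc N(\mf X)$, up to null sets.
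\end{proposition}

We first extract what we need from \cite{CS}.

\begin{lemma}\label{lem:ultra}
Suppose that the $X^{(i)}$ are coset nilspaces.
\begin{enumerate}
\item[(i)] A bounded measurable $h$ satisfies $\U h=0$ if and only if $\mb E(h|\mc Z)=0$.
\item[(ii)] Every morphism $\phi:\mf X\to W$ equals $\lambda\circ\theta$ for some balanced morphism $\theta:\mf X\to J$ and some morphism $\lambda:J\to W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\lim_\omega h^{(i)}$ with $|h^{(i)}|\le1$, and let $\epsilon>0$. Let $I(m,\eta)$ be the set of $i$ for which $h^{(i)}$ is the sum of an $\eta$-balanced degree-$k$ nilspace polynomial of complexity $\le m$, a function of $L^1$-norm $\le\epsilon$, and a $2$-bounded function of $U^{k+1}$-seminorm $\le\eta$. There is $m$ such that $I(m,\eta)\in\omega$ for all $\eta>0$. Otherwise we could choose $\eta(m)$ with $I(m,\eta(m))\notin\omega$ for every $m$, whereas by \cite[Theorem 1.5]{CS}, with $\mc D(\epsilon,m)=\eta(m)$, finitely many of these sets cover $\mb N$. Choose $\eta_i\to_\omega0$ with $i\in I(m,\eta_i)$ for $\omega$-most $i$. There are finitely many targets of complexity $\le m$, so the Arzel\`a--Ascoli theorem gives
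\begin{equation}\label{eq:dec}
h=F\circ\theta+h_e+h_r,\qquad\|h_e\|_{L^1}\le\epsilon,\quad\U{h_r}=0,\quad|h_r|\le2,
\end{equation}
with $\theta:\mf X\to J$ balanced and $F$ continuous.

(i) The forward implication follows from Lemma \ref{lem:obstr}. In particular $\mb E(h_r|\mc Z)=0$ in \eqref{eq:dec}, so
\begin{equation}\label{eq:approx}
\|\mb E(h|\mc Z)-F\circ\theta\|_{L^1}\le\epsilon.
\end{equation}
If $\mb E(h|\mc Z)=0$, then $\|h-h_r\|_{L^1}\le2\epsilon$. Now use \eqref{eq:L1} and let $\epsilon\to0$.

(ii) Let $\eta>0$. Partition $W$ into non-empty Borel sets $A_1,\dots,A_L$ of diameter $\le\eta$, and pick $w_l\in A_l$. Apply \eqref{eq:approx} to the $\mc Z$-measurable function $h=\sum_l(l/L)1_{A_l}\circ\phi$, with $\epsilon=\eta/2L$. Define a Borel map $a:J\to W$ by $a(y)=w_l$, where $l$ is the least index for which $l/L$ is nearest to $F(y)$. By Markov's inequality, $d(a\theta,\phi)\le\eta$ outside a set of measure $\eta$. Since $\theta$ is balanced and $\phi$ preserves cubes, $a$ sends all but a measure $2^{k+1}\eta$ of the $(k+1)$-cubes to within $\eta$ of a cube.

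By (N5), there is a morphism $\lambda':J\to W$ for which $\lim_\omega d_1(\lambda'\theta^{(i)},\phi^{(i)})$ is as small as we please, provided that $\eta$ is small enough in terms of $W$. By Lemma \ref{lem:rigid} we then have $\phi^{(i)}=t^{(i)}\lambda'\theta^{(i)}$ for $\omega$-most $i$, with the $t^{(i)}$ in a compact subset of $\Theta(W)$. Take $\lambda=(\lim_\omega t^{(i)})\lambda'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
A \emph{square} is a triple $(\theta,\phi,\lambda)$, where $\theta:\mf R\to J$ and $\phi:\mf X\to W$ are balanced morphisms and $\lambda:J\to W$ is a morphism with $\lambda\theta=\phi r$. As $\phi r$ is balanced, $\lambda$ is a fibration by Lemma \ref{lem:fib}. Put $K_j=\ker Z_j(\lambda)$.

Any morphisms $\theta_0$ on $\mf R$ and $\phi_0$ on $\mf X$ factor through a square. Indeed, apply Lemma \ref{lem:ultra}(ii) to $\phi_0$ to obtain $\phi$, and then to $(\theta_0,\phi r)$ to obtain $\theta$. A square $(\theta',\phi',\lambda')$ \emph{refines} $(\theta,\phi,\lambda)$ if $\theta=a\theta'$ and $\phi=b\phi'$ for some morphisms $a,b$. These are then fibrations, by Lemma \ref{lem:fib}, and $\lambda a=b\lambda'$.

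Fix a function in $\mc N(\mf R)$, defined by a morphism $\theta_0$. Among the squares through which $\theta_0$ factors, choose one for which the tuple
\[
\big(\dim K_k,\ |K_k/K_k^0|,\ \dim K_{k-1},\ |K_{k-1}/K_{k-1}^0|,\ \dots,\ \dim K_1,\ |K_1/K_1^0|\big)
\]
is lexicographically least. Write the function as $F\circ\theta$. We claim that, for every refinement and every $j$, the homomorphism $Z_j(a)$ maps $K'_j$ onto $K_j$.

Suppose that this fails for some $j$. Put $Q=K'_j\cap\ker Z_j(a)$, and form the fiber products
\[
J^\flat=J\times_{J_j}(J'_j/Q),\qquad W^\flat=W\times_{W_j}W'_j.
\]
By (N1), the $l$-th structure group of $J^\flat$ is $Z_l(J)$ for $l>j$, is $Z_j(J')/Q$ for $l=j$, and is $Z_l(J')$ for $l<j$. That of $W^\flat$ is $Z_l(W)$ for $l>j$ and $Z_l(W')$ for $l\le j$. So the natural maps $J'\to J^\flat$ and $W'\to W^\flat$ are fibrations. Composing them with $\theta'$ and $\phi'$, and using the map $J^\flat\to W^\flat$ induced by $\lambda$ and $\lambda'$, we obtain a square through which $\theta_0$ factors. Its kernels are $K_l$ for $l>j$, and $K'_j/Q$ for $l=j$. The last group is isomorphic to a proper closed subgroup of $K_j$. This contradicts minimality and proves the claim.

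By the claim, $a$ restricts to a fibration from each fiber of $\lambda'$ onto the corresponding fiber of $\lambda$. Hence
\begin{equation}\label{eq:base}
\lambda'_*(F\circ a)=(\lambda_*F)\circ b.
\end{equation}
The function $\lambda_*F$ is continuous. Indeed, Lemma \ref{lem:equiv} gives a surjective, hence open, homomorphism $\alpha$ such that each $t\in G(J)$ maps $\lambda^{-1}(w)$ isomorphically onto $\lambda^{-1}(\alpha(t)w)$. So it suffices to show that
\[
\Delta=r_*(F\circ\theta)-(\lambda_*F)\circ\phi
\]
vanishes almost everywhere.

Any member of $\mc N(\mf X)$ can be written as $F'\circ\phi'$ for some refinement. By balance and \eqref{eq:base},
\[
\langle r_*(F\theta),F'\phi'\rangle=\langle Fa,F'\lambda'\rangle_{J'}=\langle(\lambda_*F)b,F'\rangle_{W'}=\langle(\lambda_*F)\phi,F'\phi'\rangle.
\]
Thus $\mb E(\Delta|\mc Z)=0$. By Lemma \ref{lem:ultra}(i), $\U\Delta=0$, and so also $\U{\Delta\circ r}=0$. Using that lemma on both $\mf R$ and $\mf X$, we get $\|\Delta\|_{L^2}^2=\langle F\theta,\Delta\circ r\rangle-\langle(\lambda_*F)\phi,\Delta\rangle=0$.
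\end{proof}

\section{Proof of the regularity and inverse theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Suppose that for every $i$ there is a function $f_0^{(i)}$, on a compact nilspace $X_0^{(i)}$, that has no decomposition of the required kind with $m\le i$. By (N1), (N2) and martingale convergence, there is a fibration $\tau^{(i)}$ from $X_0^{(i)}$ onto a $k$-step \cfr\ nilspace $X^{(i)}$ such that $f^{(i)}=\tau^{(i)}_*f_0^{(i)}$ satisfies
\begin{equation}\label{eq:red}
\U{f_0^{(i)}-f^{(i)}\circ\tau^{(i)}}\le1/i.
\end{equation}
By Corollary \ref{cor:cover}, there are fibrations with finite fibers
\[
\psi^{(i)}:\wt X^{(i)}\to X^{(i)},\qquad(r_1^{(i)},r_2^{(i)}):R^{(i)}\to\wt X^{(i)}\times_{X^{(i)}}\wt X^{(i)}
\]
whose domains are $k$-step \cfr\ coset nilspaces. Pass to ultraproducts, and let $\wt f=\lim_\omega f^{(i)}\circ\psi^{(i)}$.

The operator $\Pi h=(\psi_*h)\circ\psi$ is an orthogonal projection on $L^2(\wt{\mf X})$, and by (N2) it equals $h\mapsto(r_1)_*(h\circ r_2)$. By Proposition \ref{prop:avg} it preserves $\mc N(\wt{\mf X})$. So it preserves $L^2(\mc Z)$, and being self-adjoint it commutes with $\mb E(\cdot|\mc Z)$. Hence $u=\mb E(\wt f|\mc Z)$ is $\Pi$-invariant, and $u=\lim_\omega u^{(i)}\circ\psi^{(i)}$ for some $1$-bounded Borel functions $u^{(i)}$ on $X^{(i)}$. By Lemma \ref{lem:ultra}(i), $\U{\wt f-u}=0$.

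Approximate $u$ by a $1$-bounded member of $\mc N(\wt{\mf X})$, apply $\Pi$, and use Lemma \ref{lem:ultra}(ii). This gives a balanced morphism $\wt\phi:\wt{\mf X}\to W$ and a continuous $1$-bounded $g$ on $W$ such that $g\wt\phi$ is $\Pi$-invariant and $\|u-g\wt\phi\|_{L^2}<\epsilon/2$.

Next apply Lemma \ref{lem:ultra}(ii) to $(\wt\phi r_1,\wt\phi r_2):\mf R\to W\times W$. We obtain a balanced $\theta:\mf R\to J$ and morphisms $\lambda_1,\lambda_2:J\to W$ with $\lambda_l\theta=\wt\phi r_l$ everywhere. This pair is reflexive, since $\wt\phi$ is onto and every point of the diagonal of $\wt{\mf X}^2$ lifts to $\mf R$. By $\Pi$-invariance, $g\lambda_1=g\lambda_2$ almost everywhere, and hence everywhere by continuity. Let $q:W\to Y$ be given by Proposition \ref{prop:quot}. Then $g$ factors through a continuous function on $q(W)$. By the Tietze theorem and uniform approximation, there is a $1$-bounded Lipschitz $F$ on $Y$ with
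\begin{equation}\label{eq:goal1}
\|u-Fq\wt\phi\|_{L^2}<\epsilon.
\end{equation}

The morphisms $q\wt\phi^{(i)}r_1^{(i)}$ and $q\wt\phi^{(i)}r_2^{(i)}$ have the same ultralimit $q\lambda_1\theta=q\lambda_2\theta$, and they agree at the points of $R^{(i)}$ above the diagonal. By Lemma \ref{lem:rigid} they are equal for $\omega$-most $i$. For these $i$ the map $q\wt\phi^{(i)}$ is constant on the fibers of $\psi^{(i)}$. Since $\psi^{(i)}$ is a quotient map that is onto on cubes, there are morphisms $\phi^{(i)}:X^{(i)}\to Y$ with
\begin{equation}\label{eq:goal2}
\phi^{(i)}\circ\psi^{(i)}=q\circ\wt\phi^{(i)}.
\end{equation}

Let $m$ bound the complexities of $W$ and $Y$ and the Lipschitz constants of $F$ and $q$; the latter is finite by Lemma \ref{lem:equiv}. On $X_0^{(i)}$ put
\[
f_s=F\phi^{(i)}\tau^{(i)},\qquad f_e=u^{(i)}\tau^{(i)}-f_s,\qquad f_r=f_0^{(i)}-u^{(i)}\tau^{(i)}.
\]
Pulling $\psi^{(i)}$ back along $\tau^{(i)}$, we see that $f_s$ has virtual degree $k$ and complexity $\le m$, and that it is $b_i$-balanced with $b_i\to_\omega0$. By \eqref{eq:goal1}, $\lim_\omega\|f_e\|_{L^1}<\epsilon$. We have $|f_r|\le2$, and $\lim_\omega\U{f_r}=0$ by \eqref{eq:red}. Finally, $f_0^{(i)}-f^{(i)}\tau^{(i)}$ is orthogonal to every function that factors through $\tau^{(i)}$, and $\wt f-u$ is orthogonal to $u$ and to $Fq\wt\phi$. So both inner products in (iii) tend to $0$ along $\omega$. Thus $\omega$-most $f_0^{(i)}$ have the required decomposition with this $m$, which is a contradiction.
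\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
For the converse statement, note that $\langle f,F\phi\rangle=\langle f\psi,Fq\wt\phi\rangle$ and $\U{f\psi}=\U f$. There are finitely many possible $W$, and on each of them $Fq$ lies in a compact family. So Lemma \ref{lem:obstr} applies.

For the direct statement, apply Theorem \ref{thm:reg} with a small $\epsilon$ and with $\mc D(\epsilon,m)\le\epsilon$, and write $f_s=F\circ\phi$. Since $|f_e|\le4$, two applications of \eqref{eq:L1} give
\[
\|f_s\|_{L^1}\ge\U{f_s}^{2^{k+1}/(k+2)}\ge\delta^{2^{k+1}/(k+2)}-o_{\epsilon\to0}(1).
\]
The function $F'=F/\max(|F|,\epsilon)$ is $1$-bounded and $(m/\epsilon)$-Lipschitz. We have $\langle f_s,F'\phi\rangle\ge\|f_s\|_{L^1}-\epsilon$ and $|\langle f_e,F'\phi\rangle|\le\epsilon$. By the converse statement, we can choose $\mc D$ in advance so small that $|\langle f_r,F'\phi\rangle|\le3\epsilon$. Then $F'\circ\phi$ has the required correlation, if $\epsilon$ is small enough in terms of $k,\delta,\eta$.
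\end{proof}

\section{When the degree can be kept equal to $k$}\label{sec:deg}

\subsection{Connected structure groups}
We reduce Theorem \ref{thm:conn} to the coset case by changing the top structure group. The first lemma adapts \cite[Theorem A.1]{CS}.

\begin{lemma}\label{lem:coset}
A $k$-step \cfr\ nilspace $X$ in which $Z_j$ is connected for all $j\ne k-1$ is a \cfr\ coset nilspace.
\end{lemma}

\begin{proof}
We first show that the action of each $a\in Z_j$ on $X_j$ is induced by an element of $\Theta_j(X)$. For $j\neq k-1$ this follows from (N3). For $j=k-1$ we use the theory of translation bundles (\cite[\S3.3.4]{C1}, \cite[\S2.9]{C2}). By this theory, it suffices to show that every compact degree-$1$ extension $E\to X_{k-1}$ by the torus $Z_k$ splits. The action of $Z_k$ on $E$ embeds $Z_k$ in $Z_1(E)$, and a closed subtorus of a compact abelian group is a direct factor. So there is a $Z_k$-equivariant morphism $E\to\mc D_1(Z_k)$, and its zero set gives a splitting.

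Fix $x_0\in X$, and let $c$ be a cube with $\pi_{j-1}\circ c$ constantly equal to $\pi_{j-1}(x_0)$. Then $\pi_j\circ c-\pi_j(x_0)$ is a cube of $\mc D_j(Z_j)$, so it is a sum of elements of $Z_j$ placed on faces of codimension $\le j$. Lifting these to $\Theta_j(X)$, we can move $c$ to a cube whose image in $X_j$ is constantly $\pi_j(x_0)$. By induction, $\cu^n(X)=\cu^n(\Theta_\bullet(X))\,x_0$. In the same way, $\Theta_j(X)x_0$ is a whole fiber of $\pi_{j-1}$, and so is compact. The stabilizer of $x_0$ is discrete by Lemma \ref{lem:rigid}, and it therefore meets each $\Theta_j(X)$ cocompactly.
\end{proof}

\begin{lemma}\label{lem:weak}
For all $k,\delta$ there are $m,c>0$ as follows. Let $X$ be a $k$-step \cfr\ nilspace with $Z_1,\dots,Z_{k-2}$ connected, and let $f$ be $1$-bounded with $\U f\ge\delta$. Then $|\langle f,F\circ\phi\rangle|\ge c$ for some nilspace polynomial of degree $k$ and complexity $\le m$.
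\end{lemma}

\begin{proof}
Write $e(t)=e^{2\pi it}$. For a character $\chi:Z_k\to\mb T=\mb R/\mb Z$, let $f_\chi(x)=\int f(x+z)e(-\chi(z))\,\mathrm dz$. Averaging over $\cu^{k+1}(\mc D_k(Z_k))$ gives $\U f^{2^{k+1}}=\sum_\chi\U{f_\chi}^{2^{k+1}}$. By \eqref{eq:L1} we have $\U{f_\chi}^{2^{k+1}}\le\|f_\chi\|_{L^2}^3$, and $\sum_\chi\|f_\chi\|_{L^2}^2\le1$. So $\U{f_\chi}\ge\delta^3$ for some $\chi$.

Let $X'$ be the quotient of $X\times\mc D_k(\mb T)$ by the subgroup $\{(z,-\chi(z))\}$ of its top structure group. The structure groups of $X'$ are $Z_1,\dots,Z_{k-1},\mb T$, so it is a coset nilspace by Lemma \ref{lem:coset}. The function $f'[x,t]=f_\chi(x)e(t)$ is well defined on $X'$, and $\U{f'}\ge\delta^3$. By \cite[Theorem 1.6]{CS}, it correlates with a degree-$k$ nilspace polynomial $F\circ\phi'$ of bounded complexity. Expanding the definition of $f_\chi$, we find $z,t$ such that $f$ correlates at least as much with $x\mapsto F(\phi'[x-z,t])$.
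\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
We follow the proof of Theorem \ref{thm:reg}. The factors $X^{(i)}$ inherit the hypothesis, and it suffices to obtain \eqref{eq:goal1} and \eqref{eq:goal2} with $Y$ of step $k$.

Let $\mc Z'\subset\mc Z$ be generated by $\mc N(\mf X)\circ\psi$, and put $u'=u-\mb E(u|\mc Z')$. Then $u'$ is the lift of a bounded function on $\mf X$ that is orthogonal to $\mc N(\mf X)$. By Lemma \ref{lem:weak} and the Arzel\`a--Ascoli theorem, $\U{u'}=0$. As $u'$ is $\mc Z$-measurable, it vanishes by Lemma \ref{lem:ultra}(i). Hence $\|u-F\phi\psi\|_{L^2}<\epsilon$ for some morphism $\phi:\mf X\to Y$, with $Y$ of step $k$, and some $1$-bounded Lipschitz $F$.

By Lemma \ref{lem:ultra}(ii), $\phi\psi=q\wt\phi$ with $\wt\phi$ balanced. By Lemma \ref{lem:rigid}, for $\omega$-most $i$ we have $t^{(i)}\phi^{(i)}\psi^{(i)}=q\wt\phi^{(i)}$ for some translation $t^{(i)}$. Replacing $\phi^{(i)}$ by $t^{(i)}\phi^{(i)}$ gives \eqref{eq:goal2}. The deduction of Theorem \ref{thm:inv} does not change $Y$.
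\end{proof}

\subsection{The counterexamples}
Let $\mathsf H=\mb R^n\times\mb R^n\times\mb R$ be the Heisenberg group, with product $(s,t,z)(s',t',z')=(s+s',t+t',z+z'+s\cdot t')$ and the lower central filtration. On the lattice $\Lambda_p=(p\mb Z)^n\times\mb Z^n\times\mb Z$, reduction of $z$ modulo $p$ is a homomorphism to $\mb F_p$. We use the following observation:

\smallskip
$(*)$ \emph{If $\mathsf H$ acts continuously by translations on a \cfr\ nilspace $X$, then every morphism $\phi$ from $X$ to a \cfr\ nilspace $Y$ of dimension $\le n$ is invariant under the center of $\mathsf H$.}
\smallskip

Indeed, by Lemma \ref{lem:equiv}, $\phi$ is equivariant for a homomorphism $\mathsf H\to G(Y)$. Its kernel has positive dimension, and every non-zero ideal of the Heisenberg algebra contains the center.

\begin{proof}[Proof of Theorem \ref{thm:counter}(i)]
Let $V=\mc D_j(\mb F_p)\times\mc D_k(\mb T)$, and let $a\in\mb F_p$ act on $V$ by $(x,w)\mapsto(x,w+ax/p)$. This is a translation of height $2$. Indeed, the product of a polynomial of degree $\le j$ on a discrete cube with the indicator of a face of codimension $2$ has degree $\le j+2\le k$. Lemma \ref{lem:bundle} gives a $k$-step \cfr\ nilspace $X=\mathsf H\times_{\Lambda_p}V$, whose only disconnected structure group is $Z_j$.

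The function $f[h,(x,w)]=1_{x=0}\,e(w)$ is well defined and continuous. Since $\sigma_{k+1}$ vanishes on the cubes of $\mc D_k(\mb T)$, we have $\U f=\U{1_{x=0}}\ge1/p$.

Let $\phi:X\to Y$ be as in the theorem, and let $d\le p-2$ be the step of $Y$. By $(*)$, applied to the central element $(0,0,1)$, we have $\phi[h,(x,w+x/p)]=\phi[h,(x,w)]$. Iterating this gives
\begin{equation}\label{eq:shift}
\phi[h,(x,w+1/p)]=\phi[h,(x,w)]
\end{equation}
whenever $x\ne0$. Substitute $x=|v|$ for $v\in\{0,1\}^{d+1}$. Both sides of \eqref{eq:shift} become $(d+1)$-cubes of $Y$, and they agree for $v\ne0$ because $d+1<p$. By uniqueness of completion, \eqref{eq:shift} holds for $x=0$ as well. So the measure-preserving shift $w\mapsto w+1/p$ fixes $F\circ\phi$ and multiplies $f$ by $e(1/p)\ne1$. Hence $\langle f,F\circ\phi\rangle=0$.
\end{proof}

\begin{remark}
In \cite{CS}, the coset hypothesis serves only to verify the cubic coupling axioms on ultraproducts. So for $k\ge3$ and $p\ge k+2$, these axioms fail on the ultraproduct of the nilspaces above as $n\to\infty$. This answers the question in \cite[Remark 3.11]{CS} in the negative.
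\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:counter}(ii)]
Choose $N$ with $2^N>n^3$. Let $V=\mc D_1(\mb F_2)\times\mc D_{k-3}(\mb F_2^N)\times\mc D_k(\mb T)$, and let $(a,b)\in\mb F_2^N\times\mb F_2^N$ act on $V$ by
\[
(x,u,w)\mapsto\big(x,\ u+(1+x)a,\ w+\tfrac12\,xu\cdot b\big).
\]
This is a group action, since $xu$ is invariant. It is by translations of height $2$, since $2+1\le k-3$ and $2+1+(k-3)=k$. Using the homomorphism $\Lambda_2^{2N}\to\mb F_2^{2N}$, form $X=\mathsf H^{2N}\times_{\Lambda_2^{2N}}V$. As before, $f=1_{x=0}\,e(w)$ is well defined and $\U f\ge1/2$.

Suppose that $\langle f\psi,F\phi\rangle\ne0$ for some $\psi,\phi,F$ as in the theorem. The nilspace $X'$ is \cfr, and by passing to $X'_k$ we can assume that it is $k$-step. The homomorphism $G(X')\to G(X)$ from Lemma \ref{lem:equiv} is onto and the dimensions agree, so it is an isomorphism. Thus the action of $\mathsf H^{2N}$ lifts to $X'$. Central elements are commutators, so they act on $X'$ by translations of height $2$. For $a,b\in\mb Z^N$, let $\zeta_a$ and $\zeta'_b$ be the central lattice elements with coordinates $(a,0)$ and $(0,b)$. On $X$ they act through $V$ by the formula above. By $(*)$, they fix $\phi$. We claim that, for $y\in X'$,
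\begin{equation}\label{eq:fix}
\text{if $\zeta'_b$ fixes $\pi_{k-1}(y)$, then $xu\cdot b=0$ at the point $\psi(y)$.}
\end{equation}
Indeed, we then have $\zeta'_by=y+z$ with $z\in Z_k(X')$. Since $\zeta_b'$ fixes $\phi$, we get $Z_k(\phi)z=0$. So the shift by $z$ fixes $F\phi$, while it multiplies $f\psi$ by $e(Z_k(\psi)z)$. The correlation is non-zero, so $0=Z_k(\psi)z=\frac12xu\cdot b$.

Take $y_0,y_1\in X'$ above $[1,(0,0,0)]$ and $[1,(1,0,0)]$. The elements $\zeta'_b$ act trivially on $X_{k-1}$, the elements $\zeta_a$ act trivially on $X_{k-4}$, and the maps $X'_l\to X_l$ have fibers of size $\le n$. So the $b$ for which $\zeta_b'$ fixes $\pi_{k-1}(y_0)$ and $\pi_{k-1}(y_1)$ form a subgroup of index $\le n^2$. Likewise, the $a$ for which $\zeta_a$ fixes $\pi_{k-4}(y_0)$ form a subgroup of index $\le n$. As $2^N>n^3$, we can choose $a,b$ in these subgroups with $a\cdot b$ odd.

Consider the configuration on $\{0,1\}^{k-2}\setminus\{(1,\dots,1)\}$ that equals $\zeta_ay_0$ at $(1,\dots,1,0)$, equals $y_0$ on the rest of the face $v_{k-2}=0$, and equals $y_1$ on the face $v_{k-2}=1$. It is a corner, because $\pi_{k-4}(\zeta_ay_0)=\pi_{k-4}(y_0)$. Complete it to a cube $c$, with last vertex $y_1'$. The translation $\zeta'_b$ commutes with $\zeta_a$, so it fixes every vertex of $\pi_{k-1}\circ c$ except possibly the last. Extend $\pi_{k-1}\circ c$ to a $k$-cube that does not depend on the two new coordinates, and apply $\zeta'_b$ on the face where both equal $1$. This gives a $k$-cube of $X'_{k-1}$ that differs from the previous one in at most one vertex, and is therefore equal to it. So $\zeta'_b$ fixes $\pi_{k-1}(y'_1)$.

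On the other hand, the image of $c$ in the $2$-step nilspace $\mathsf H^{2N}/\Lambda_2^{2N}$ is constant off one vertex, and so is constant. Hence $\psi\circ c$ is a cube in the fiber $V$. The cube equations for $\mc D_1$ and $\mc D_{k-3}$ show that $\psi(y'_1)$ has $x=1$ and $u=a$. Thus $xu\cdot b=1$ at $\psi(y_1')$, contradicting \eqref{eq:fix}.
\end{proof}

\appendix
\section{Auxiliary results on nilspaces}\label{app}

The lemmas here are variants of known arguments; for the first three, compare \cite[\S2.9]{C2}, \cite[\S3]{CGSsys} and \cite{GMV}. We include proofs for the forms that we use.

\begin{lemma}\label{lem:const}
Let $P:X\to\mc D_j(Z)$ be a morphism on a compact nilspace.
\begin{enumerate}
\item[(i)] If $X$ is finite, then $mP$ is constant for some $m\ge1$ that depends only on $X$ and $j$ and divides a power of $|X|$.
\item[(ii)] If $Z$ is a compact Lie group and $d_1(P,0)$ is small enough in terms of $Z$ and $j$, then $P$ is constant.
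\end{enumerate}
\end{lemma}

\begin{proof}
For $c\in\cu^{j+1}_x(X)$ we have $P(x)=\sum_{v\ne0}(-1)^{|v|+1}P(c(v))$, and each $c(v)$ here is Haar distributed. For (i), sum over $c$. The right side does not depend on $x$, and $m=|\cu^{j+1}_x(X)|$ is a product of powers of the orders of the structure groups. For (ii), use an invariant metric. The identity gives $d(P(x),0)\le2^{j+1}d_1(P,0)$ for every $x$. So $P$ has a small logarithm $P'$, which satisfies the same identity in the Lie algebra. Averaging over $c$ gives $P'(x)=\int P'$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $Y$ be a \cfr\ nilspace and $U$ a neighborhood of the identity in $\Theta(Y)^0$. There is $\eta>0$ such that any morphisms $\phi,\phi'$ from a compact nilspace to $Y$ with $d_1(\phi,\phi')\le\eta$ satisfy $\phi'=t\circ\phi$ for some $t\in U$, and are equal if they agree at one point. In particular, a translation that is close to the identity and has a fixed point is the identity.
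\end{lemma}

\begin{proof}
We use induction on the step $k$ of $Y$. By the inductive hypothesis and the open mapping theorem in (N3), there is a small $t\in\Theta(Y)^0$ with $\pi_{k-1}\phi'=\pi_{k-1}t\phi$. If $\phi$ and $\phi'$ agree somewhere, we can take $t$ to be the identity. Then $\phi'-t\phi$ is a morphism into $\mc D_k(Z_k(Y))$ that is $d_1$-close to $0$. By Lemma \ref{lem:const}(ii) it is a small constant, and both statements follow.
\end{proof}

\begin{lemma}\label{lem:equiv}
For every morphism $\phi:J\to W$ of \cfr\ nilspaces there is a continuous homomorphism $\alpha:G(J)\to G(W)$ with $\phi(ty)=\alpha(t)\phi(y)$. In particular $\phi$ is smooth. If $\phi$ is onto, then so is $\alpha$.
\end{lemma}

\begin{proof}
For small $t$, Lemma \ref{lem:rigid} gives a unique small $\alpha(t)$ with $\phi\circ t=\alpha(t)\circ\phi$, and $\alpha(t)\to1$ as $t\to1$. By uniqueness $\alpha$ is a local homomorphism. It extends to the simply connected group $G(J)$, and the identity persists. If $\phi$ is onto, then $W$ is a finite union of orbits of $\alpha(G(J))$, so this connected subgroup has full dimension.
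\end{proof}

\begin{lemma}\label{lem:obstr}
Let $W$ be a $k$-step compact nilspace with $k\ge0$, let $\mc K$ be a compact set of continuous functions on $W$, and let $\eta>0$. There is $C$ such that
\[
|\langle h,F\circ\phi\rangle|\le C\U h+\eta\|h\|_{L^1}
\]
for all $F\in\mc K$, all morphisms $\phi:X\to W$ of compact nilspaces, and all bounded Borel $h$.
\end{lemma}

\begin{proof}
By compactness it suffices to treat one $F$. A $(k+1)$-cube $c$ of $W$ is determined by its values at the vertices $v\ne0$. By the Stone--Weierstrass theorem, $c\mapsto F(c(0))$ is uniformly within $\eta$ of a finite sum of products $\prod_{v\ne0}F_v(c(v))$ of continuous functions. Substitute this in $\langle h,F\phi\rangle=\int h(c(0))\overline{F(\phi(c(0)))}\,\mathrm d\mu(c)$, where $c$ now ranges over $\cu^{k+1}(X)$, and apply the Gowers--Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:fib}
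A morphism $a:J\to W$ of \cfr\ nilspaces that preserves the Haar measures on all cube sets is a fibration.
\end{lemma}

\begin{proof}
Suppose that $Z_j(a)$ is not onto. Passing to factors, we may assume that $J$ and $W$ are $j$-step. Take a non-trivial character $\chi$ of $Z_j(W)$ that vanishes on the image of $Z_j(a)$, and a continuous $h\ne0$ on $W$ with $h(w+z)=e(\chi(z))h(w)$. The Haar measure on $\cu^j(W)$ is invariant under adding $z$ at a single vertex, so $\|h\circ a\|_{U^j}=\|h\|_{U^j}=0$. But $h\circ a$ factors through $J_{j-1}$, so by Lemma \ref{lem:obstr} it is orthogonal to itself. This contradicts $h\ne0$.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $\Gamma$ be a lattice in a simply connected nilpotent Lie group $G$ with a filtration by connected subgroups. Let $\Gamma$ act on a \cfr\ nilspace $V$, with $\Gamma\cap G_j$ acting by translations of height $j$. Let $G\times_\Gamma V$ be the quotient of $G\times V$ by $[h\gamma,v]=[h,\gamma v]$, with the cubes $[c,u]$ for $c\in\cu^n(G_\bullet)$ and $u\in\cu^n(V)$. This is a \cfr\ nilspace on which $G$ acts by translations, and its projection to $G/\Gamma$ is a fibration with fiber $V$. In particular, its $j$-th structure group is an extension of $Z_j(G/\Gamma)$ by $Z_j(V)$.
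\end{lemma}

\begin{proof}
Two lifts to $G$ of a cube in $G/\Gamma$ differ by an element of $\cu^n(\Gamma_\bullet)$, and this group preserves $\cu^n(V)$. So a cube of $G\times_\Gamma V$ can be written as $[c,u]$, with $u\in\cu^n(V)$, for \emph{every} lift $c\in\cu^n(G_\bullet)$ of its projection. Given a corner, complete its projection and lift the completion to $c$. The corner is then $[c,u]$ for a corner $u$ in $V$, and its completions above the chosen one correspond to the completions of $u$. This proves corner completion, its uniqueness in dimensions above the steps of $G/\Gamma$ and $V$, and the fibration property. The other axioms and the statement on translations are immediate. The cube sets are compact because $\cu^n(\Gamma_\bullet)$ is cocompact in $\cu^n(G_\bullet)$. The statement on structure groups follows from (N1).
\end{proof}

\end{document}
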